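\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=1.85em, label=\rm{(\alph*)}}

\newcommand{\wt}{\widetilde}
\newcommand{\bL}{\mathbf L}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bE}{\mathbf E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\essup}{\operatorname{ess\,sup}}

\keywords{Calder\'on-Mityagin couple, least decreasing majorant, level function, best constant}
\subjclass[2020]{Primary 46B70, Secondary 46E30, 46B42}

\begin{document}

\title[Couples related to decreasing functions]{Calder\'on-Mityagin couples related to decreasing functions: general measures and the optimal factor}
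\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masty{\l}o and Sinnamon proved that a couple of rearrangement invariant spaces on the half line has the Calder\'on-Mityagin property exactly when the couples derived from it by the least decreasing majorant and by the level function have it. For a general Borel measure on $\mathbb R$ they obtained one implication. Here the measures for which the equivalence holds are characterized: every set of finite measure must have, up to a fixed factor, the measure of an initial segment of the line. Every other measure carries a couple that lacks the property although both derived couples have it with constant one. For all measures, the two derived couples have or lack the property together. In addition, the factors $16$ and $4$ lost in passing between the couples are replaced by a single constant $\mm$. It is optimal when the measures are allowed to vary, and it satisfies $2/\sqrt3\le\mm\le5/4$.
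\end{abstract}

\maketitle

\section{Introduction}
By the work of Calder\'on \cite{C} and Mityagin \cite{M}, the $K$-functional determines all interpolation spaces for $(L^1,L^\infty)$. Two related couples share this property. One is defined by the level function $f^o$ and was studied by Masty{\l}o and Sinnamon in \cite{MS1}. The other is defined by the least decreasing majorant $\tilde f$ and was studied by Le\'snik in \cite{L}.

The main theorem of \cite{MS2} extends the comparison to every couple $\bX=(X_0,X_1)$ of exact interpolation spaces for $(L^1,L^\infty)$ on the half line. If one of $\bX$, $\wt\bX=(\wt{X_0},\wt{X_1})$ and $\bX^o=(X_0^o,X_1^o)$ is a Calder\'on-Mityagin couple then so are the other two, and likewise for relative pairs. In passing between $\bX$ and $\wt\bX$, or between $\bX$ and $\bX^o$, the constant is multiplied by at most $m^2$ or $n^2$, respectively. Here $m$ and $n$ bound the norms of certain operators, and their least values were shown to satisfy $9/8\le m\le4$ and $9/8\le n\le2$. For a general measure on $\mathbb R$ only the implications starting from $\bX$ were obtained, and it was suggested that the converses fail for some measures.

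Since then, Kiwerski and Tomaszewski \cite{KT} have given another proof of the equivalence, based on the dyadic discretization of Kalton \cite{Ka}. Santacruz Hidalgo and Sinnamon \cite{SS} have carried the theory of the two basic couples over to measure spaces with an ordered core. As far as we know, the question of general measures has remained open and the constants have not been improved.

We settle the question of general measures in Theorem \ref{char}. The equivalence holds for all couples if and only if each set of finite measure is comparable in measure to an initial segment of $\mathbb R$. This covers all non-atomic measures and counting measure on $\mathbb N$. When the condition fails there is a couple $\bX$ that is not a Calder\'on-Mityagin couple although $\wt{X_0}=\wt{X_1}$ and $X_0^o=X_1^o$. The equivalence between $\wt\bX$ and $\bX^o$, however, needs no condition on the measure; see Corollary \ref{cor}.

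We also show that the least values of $m$ and $n$ are one and the same number $\mm$, and that
\[
1.1547\ldots=2/\sqrt3\le\mm\le5/4.
\]
Theorem \ref{main} replaces both $m^2$ and $n^2$ by $\mm$, so on the half line the factors $16$ and $4$ become $5/4$. By Theorem \ref{opt}, nothing smaller than $\mm$ will do in that theorem. Two points are left open. We expect that $\mm=2/\sqrt3$ but have not proved it. Also, the examples showing optimality use atomic measures, so we do not claim optimality for Lebesgue measure alone.

We close the introduction with notation and the known results that we use. Scalars are real, and \emph{decreasing} means non-negative and non-increasing. A \emph{measure} is a non-zero Borel measure $\lambda$ on $\mathbb R$ such that $\Lambda(x)=\lambda(-\infty,x]$ is finite for all $x$. We write $\lambda_f(s)=\lambda\{|f|>s\}$ and $\tilde f(x)=\essup_\lambda\{|f(y)|:y\ge x\}$. The level function $f^o$ is the derivative, with respect to $\lambda$, of the least $\lambda$-concave majorant of $x\mapsto\int_{(-\infty,x]}|f|\,d\lambda$; see \cite[Section 4]{MS2}. Both $\tilde f$ and $f^o$ are decreasing, and both equal $f$ if $f$ is decreasing.

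Let $\bL=\bL_\lambda=(L^1_\lambda,L^\infty_\lambda)$, and let $\Int_1\bL$ be the class of its exact interpolation spaces. A \emph{couple over $\lambda$} is a pair $\bX=(X_0,X_1)$ of spaces from this class. For $X\in\Int_1\bL$, the spaces $\wt X$ and $X^o$ are defined by the norms $\|\tilde f\|_X$ and $\|f^o\|_X$. In particular $\wt\bL=(\wt{L^1},L^\infty)$ and $\bL^o=(L^1,(L^\infty)^o)$, where
\[
\|f\|_{(L^\infty)^o}=\sup_x\frac1{\Lambda(x)}\int_{(-\infty,x]}|f|\,d\lambda.
\]
To treat the three cases at once, we let $f^\bullet$ stand for any one of $f$, $\tilde f$, $f^o$, and we use $X^\bullet$ and $\bX^\bullet$ accordingly.

The norm of an operator $T:\mathbf A\to\mathbf B$ between Banach couples is the larger of its two endpoint norms. The functional $K(t,f;\mathbf A)=\inf\{\|f_0\|_{A_0}+t\|f_1\|_{A_1}:f=f_0+f_1\}$ is taken to be infinite outside $A_0+A_1$. Let $C(\mathbf A,\mathbf B)$ be the infimum of those $c$ with the following property: if $f\in A_0+A_1$, $g\in B_0+B_1$ and $K(t,g;\mathbf B)\le K(t,f;\mathbf A)$ for all $t>0$, then $Tf=g$ for some $T:\mathbf A\to\mathbf B$ of norm at most $c$. When $C(\mathbf A,\mathbf B)<\infty$ the two couples form a \emph{relative Calder\'on-Mityagin pair}. When $C(\mathbf A,\mathbf A)<\infty$ we call $\mathbf A$ a \emph{Calder\'on-Mityagin couple}, and we call it \emph{exact} if $c=1$ has the property.

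The following facts come from \cite{C}, \cite{MS1} and \cite[Section 4]{MS2}; see especially Corollary 4.2 and Theorem 4.3 of the last paper. (Our numbering of \cite{MS2} follows its arXiv version.)

\begin{proposition}\label{known} Let $\lambda$ be a measure.
\begin{enumerate}
\item $K(t,f;\bL)=\int_0^tf^*=\int_0^\infty\min(t,\lambda_f(s))\,ds$, and this is additive on decreasing functions.
\item $K(t,f;\bL^\bullet)=K(t,f^\bullet;\bL)$.
\item Each of $\bL$, $\wt\bL$ and $\bL^o$ is an exact Calder\'on-Mityagin couple.
\item The identity maps $\wt\bL\to\bL\to\bL^o$ have norm at most $1$.
\item Suppose that on the half line every decreasing function in $L^1+L^\infty$ is fixed by some operator $\bL\to\wt\bL$ of norm at most $c$. Then the same is true over $\lambda$. This also holds for operators $\bL^o\to\bL$.
\end{enumerate}
\end{proposition}

\section{Operators That Fix a Decreasing Function}

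The constants $m$ and $n$ of \cite[Definitions 2.4 and 2.7]{MS2} are studied in this section. We first reduce both to the same problem about matrices and then estimate its solution.

\begin{definition}
Let $m_\lambda$ be the infimum of those $c$ such that each decreasing $g\in L^1_\lambda+L^\infty_\lambda$ satisfies $Mg=g$ for some $M:\bL\to\wt\bL$ of norm at most $c$. Define $n_\lambda$ in the same way using operators $\bL^o\to\bL$. Let $\mm$ be the supremum of $m_\nu$ over all measures $\nu$ with finite support.
\end{definition}

By Proposition \ref{known}(b) and (c), $m_\lambda=C(\bL,\wt\bL)$ and $n_\lambda=C(\bL^o,\bL)$. On the half line they are the least values of $m$ and $n$.

Throughout this section $\nu$ has masses $w_j>0$ at $j=1,\dots,N$, and $t_j=w_1+\dots+w_j$, with $t_0=0$. By compactness, the infima $m_\nu$ and $n_\nu$ are attained.

\begin{lemma}\label{dual} $m_\nu=n_\nu$.
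\end{lemma}
\begin{proof}
Use the pairing $\langle g,h\rangle=\sum w_jg_jh_j$. The unit ball of $\wt{L^1}$ is the solid convex hull of the vectors $t_k^{-1}\chi_{\{1,\dots,k\}}$, so $\wt{L^1}$ and $(L^\infty)^o$ are dual to each other. Taking adjoints therefore exchanges operators $\bL\to\wt\bL$ with operators $\bL^o\to\bL$ and preserves norms.

Let $g$ be decreasing and let $h$ be arbitrary. There is a $T:\bL^o\to\bL$ of norm at most $n_\nu$ with $Th=h^o$. The weighted partial sums of $h^o$ dominate those of $|h|$, so $\langle T^*g,h\rangle=\langle g,h^o\rangle\ge\langle g,h\rangle$. Thus $g$ cannot be strictly separated from the compact convex set $\{Mg:\|M\|_{\bL\to\wt\bL}\le n_\nu\}$, and so it belongs to that set. Hence $m_\nu\le n_\nu$.

Now let $h$ be decreasing and let $g$ be arbitrary. Let $\bar g_j$ be the mean of $g^*$ on $(t_{j-1},t_j)$. Then $\bar g$ is decreasing, $K(\cdot,\bar g;\bL)\le K(\cdot,g;\bL)$, and the weighted partial sums of $\bar g$ dominate those of $|g|$. There is an $M:\bL\to\wt\bL$ of norm at most $m_\nu$ with $Mg=\bar g$, and $\langle g,M^*h\rangle=\langle\bar g,h\rangle\ge\langle g,h\rangle$. The same separation argument gives $n_\nu\le m_\nu$.
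\end{proof}

The number $\mm$ is finite by Theorem \ref{upper} below, whose proof does not use the next result.

\begin{theorem}\label{fix}
Over any measure, each decreasing $g\in L^1+L^\infty$ is fixed by an operator $M_g:\bL\to\wt\bL$ and by an operator $N_g:\bL^o\to\bL$, both of norm at most $\mm$. For Lebesgue measure on the half line, $m_\lambda=n_\lambda=\mm$.
\end{theorem}
\begin{proof}
By Proposition \ref{known}(e) and Lemma \ref{dual}, it is enough to construct the operators on the half line. Let $(U,V)$ be either $(L^\infty,\wt{L^1})$ or $((L^\infty)^o,L^1)$. We need an operator $(L^1,U)\to(V,L^\infty)$ that fixes $g$.

Take decreasing step functions $g_k$ of bounded support with $g_k\uparrow g$ almost everywhere. Averaging over the steps of $g_k$ maps $(L^1,U)$ contractively to the corresponding couple over a finitely supported measure. Regarding a vector as a step function is isometric for $V$ and for $L^\infty$. So Lemma \ref{dual} provides $T_k:(L^1,U)\to(V,L^\infty)$, given by a matrix, of norm at most $\mm$, with $T_kg_k=g_k$. Each endpoint map has domain $L^1$ or range $L^\infty$, so we may replace the matrix entries by their absolute values without changing the norm. Then $T_k$ is positive and $T_kg\ge g_k$.

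For $\psi\in U$, let $T\psi$ be the weak* limit of $T_k\psi$ in $L^\infty$ along a fixed free ultrafilter. The norm of $V$ is weak* lower semicontinuous on $L^\infty$. For $V=\wt{L^1}$ this holds because $\|\psi\|_V$ is the supremum of the finite sums $\sum(x_i-x_{i-1})\|\psi\chi_{(x_i,\infty)}\|_{L^\infty}$ with $0=x_0<x_1<\cdots$. Hence $\|T\psi\|_V\le\mm\|\psi\|_{L^1}$ on $L^1\cap U$. By density, $T$ extends to a positive operator $(L^1,U)\to(V,L^\infty)$ of norm at most $\mm$. If $A$ has finite measure and $R>0$ then
\[
\int_AT_k\min(g,R)\ge\int_Ag_k-\mm\|(g-R)_+\|_{L^1}.
\]
Pass to the limit in $k$, use $Tg\ge T\min(g,R)$, and let $R\to\infty$. This gives $Tg\ge g$. The operator $\psi\mapsto(g/Tg)T\psi$, with $0/0=0$, is the one required.
\end{proof}

The upper bound for $\mm$ rests on an inequality in one variable. The integral in it is chosen so that it vanishes on average when the lemma is applied.

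\begin{lemma}\label{row}
Let $G>0$, $0\le\tau\le\frac45G$ and $\tau\le\Gamma\le\infty$. Let $\Phi$ be a positive continuous function on $(\tau,\infty)$ made up of finitely many affine pieces of positive slope, and set $b(\gamma)=\gamma-\Phi(\gamma)/\Phi'(\gamma)$. Suppose that $b\ge0$, and that $b\ge\tau$ on $(\Gamma,\infty)$. Let $h$ be the limit of $\Phi(\gamma)/(\gamma-\tau)$ as $\gamma\downarrow\Gamma$, or as $\gamma\to\infty$ if $\Gamma=\infty$. Then
\begin{equation}\label{rowineq}
\frac45G-\tau\le\frac{\Phi(G)}h+\int_\tau^\Gamma\frac{b(\gamma)}\gamma\,\frac{b(\gamma)-\tau}{\gamma-b(\gamma)}\,d\gamma.
\end{equation}
\end{lemma}
\begin{proof}
Since $b$ is constant on each piece, $0<h<\infty$ and the integral converges absolutely. By scaling we may take $G=1$. Put $u=b/\gamma<1$ and $\psi=\Phi/(\gamma-\tau)$. The integrand in (\ref{rowineq}) is $u(u-\tau/\gamma)/(1-u)$, and
\[
(\log\psi)'=\frac1{\gamma-\tau}\,\frac{u-\tau/\gamma}{1-u}.
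\]
Let $\tau<\sigma\le1$ and $\kappa=\sigma-\tau$. If $\Gamma\ge1$, apply the inequality $x\ge\kappa(1+\log(x/\kappa))$ with $x=\Phi(1)/h=(1-\tau)\psi(1)/h$ to get
\[
\frac{\Phi(1)}h\ge\kappa\Big(1+\log\frac{1-\tau}\kappa\Big)-\int_1^\Gamma\frac\kappa{\gamma-\tau}\,\frac{u-\tau/\gamma}{1-u}\,d\gamma.
\]
If $\Gamma<1$ then $h\le\psi(1)$, because $\psi$ is non-decreasing beyond $\Gamma$, and the same estimate holds with the integral omitted.

For $p,q\le1$, the arithmetic-geometric mean inequality gives
\[
\frac{(u-p)(u-q)}{1-u}\ge-\big(\sqrt{1-p}-\sqrt{1-q}\big)^2.
\]
We use this with $p=\tau/\gamma$, taking $q=0$ for $\gamma<1$ and $q=\kappa/(\gamma-\tau)$ for $\gamma>1$. In the second case
\[
\big(\sqrt{1-p}-\sqrt{1-q}\big)^2=\big(1-\sqrt{1-\sigma/\gamma}\big)^2+\frac\kappa\gamma-\frac\kappa{\gamma-\tau},
\]
and the last two terms have integral $\kappa\log(1-\tau)$ over $(1,\infty)$. It follows that the right side of (\ref{rowineq}) is at least $S(\tau,\sigma)-\tau$, where
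\[
S(\tau,\sigma)=\tau+\kappa(1-\log\kappa)-\int_\tau^1\big(1-\sqrt{1-\tau/\gamma}\big)^2d\gamma-\int_1^\infty\big(1-\sqrt{1-\sigma/\gamma}\big)^2d\gamma.
\]
It remains to choose $\sigma$ so that $S\ge4/5$.

Let $\varphi(v)=\log(1+v)-v/(1+v)$. Substituting for the square roots, we find
\[
S(\tau,\sigma)=\tau+\kappa(1-\log\kappa)-2\tau\varphi(\sqrt{1-\tau})-2\sigma\big(\varphi(1)-\varphi(\sqrt{1-\sigma})\big).
\]
With $v=\sqrt{1-\tau}$ we have $\kappa\le v^2$, so
\[
\frac{\partial^2S}{\partial\tau^2}=-\frac1\kappa+\frac1{v(1+v)}<0.
\]
Thus $S$ is concave in $\tau$, and it suffices to evaluate it at the ends of three intervals covering $[0,4/5]$.
\[
\begin{array}{c|c|c|c}
\text{interval for }\tau&\sigma&S\text{ at the left end}&S\text{ at the right end}\\ \hline
{[0,\,0.19]}&0.64&4/5&0.809\ldots\\
{[0.19,\,0.51]}&0.84&0.816\ldots&0.845\ldots\\
{[0.51,\,0.8]}&1&0.842\ldots&0.838\ldots
\end{array}
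\]
The first value is exact:
$S(0,\frac{16}{25})=\frac{16}{25}(1+2\log\frac54)-\frac{32}{25}(\log\frac54-\frac18)=\frac45$.
\end{proof}

\begin{theorem}\label{upper} $\mm\le5/4$.
\end{theorem}
\begin{proof}
Let $g\ne0$ be decreasing over $\nu$. It is enough to find $M:\bL\to\wt\bL$ of norm at most $1$ with $Mg\ge\frac45g$, since the rows of $M$ can then be rescaled.

\emph{Step 1: A dual inequality.} Let $\pi=(\pi_{ik})$ be a stochastic $N\times N$ matrix and set $a_{ji}=w_i\sum_{k\ge j}\pi_{ik}/t_k$. Then $a_{ji}$ is decreasing in $j$ and $\sum_jw_ja_{ji}=w_i$. So any matrix with $0\le M_{ji}\le a_{ji}$ and $\sum_iM_{ji}\le1$ has norm at most $1$ from $\bL$ to $\wt\bL$. Under these constraints we make $(Mg)_j$ as large as possible by filling row $j$ from the left. The resulting value is
\[
\min\Big\{\tau+\sum_ia_{ji}(g_i-\tau)_+:\tau\in\{0,g_1,\dots,g_N\}\Big\}.
\]
We therefore need a $\pi$ for which $\tau+\sum_ia_{ji}(g_i-\tau)_+\ge\frac45g_j$ for each of the finitely many such pairs $(j,\tau)$ with $\tau<\frac45g_j$. These inequalities are affine in $\pi$. By the minimax theorem, it suffices to show that each convex combination of them holds for some $\pi$.

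Represent a convex combination by step functions $j(\theta)$ and $\tau(\theta)$ on $(0,1)$, where $j(\theta)=k$ on $(\theta_{k-1},\theta_k]$ and $0=\theta_0\le\dots\le\theta_N=1$. Put $G(\theta)=g_{j(\theta)}>0$ and
\[
\Sigma_k(\gamma)=\int_0^{\theta_k}(\gamma-\tau(\theta))_+\,d\theta,\qquad\Phi(\gamma)=\max_{1\le k\le N}\frac{\Sigma_k(\gamma)}{t_k}.
\]
After maximizing over $\pi$, the inequality to be proved is
\begin{equation}\label{goal}
\int_0^1\Big(\frac45G(\theta)-\tau(\theta)\Big)\,d\theta\le\sum_iw_i\Phi(g_i).
\end{equation}
Replacing $\tau$ by its decreasing rearrangement does not change the left side and does not increase any $\Sigma_k$. It also preserves $\tau\le\frac45G$, since $G$ is decreasing. So we may assume that $\tau$ is decreasing.

\emph{Step 2: The structure of $\Phi$.} Let $\gamma_0=\min\tau$. For $\gamma>\gamma_0$ we have $\Phi(\gamma)>0$; let $k(\gamma)$ be the least index at which the maximum is attained. If $\tau\ge\tau'$ and $\gamma<\gamma'$ then
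\[
(\gamma-\tau)_+(\gamma'-\tau')_+\le(\gamma'-\tau)_+(\gamma-\tau')_+.
\]
Hence $\Sigma_k(\gamma)\Sigma_l(\gamma')\le\Sigma_k(\gamma')\Sigma_l(\gamma)$ for $k<l$, and this shows that $k(\gamma)$ is non-increasing. Define
\[
\Gamma_k=\inf\{\gamma>\gamma_0:k(\gamma)<k\},\qquad\Gamma(\theta)=\Gamma_{j(\theta)},
\]
with $\inf\emptyset=\infty$. For all but finitely many $\gamma>\gamma_0$,
\[
\Omega_\gamma:=\{\theta\le\theta_{k(\gamma)}:\tau(\theta)<\gamma\}=\{\theta:\tau(\theta)<\gamma<\Gamma(\theta)\},
\]
and
\[
t_{k(\gamma)}\Phi(\gamma)=\int_{\Omega_\gamma}(\gamma-\tau(\theta))\,d\theta,\qquad t_{k(\gamma)}\Phi'(\gamma)=|\Omega_\gamma|.
\]
Therefore $b(\gamma)=\gamma-\Phi(\gamma)/\Phi'(\gamma)$ is the mean of $\tau$ over $\Omega_\gamma$. In particular $b\ge0$. If $\gamma>\Gamma(\theta)$ then $\Omega_\gamma$ lies to the left of $\theta$, so $\gamma>b(\gamma)\ge\tau(\theta)$. This also shows that $\Gamma(\theta)\ge\tau(\theta)$.

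Lemma \ref{row} now applies for each $\theta$. Write $h(\theta)$ for the number $h$ in the lemma, and integrate (\ref{rowineq}) in $\theta$. The double integral vanishes by Fubini's theorem, because $\int_{\Omega_\gamma}(b(\gamma)-\tau(\theta))\,d\theta=0$. Setting $x_k=\int_0^{\theta_k}d\theta/h(\theta)$, we obtain
\begin{equation}\label{almost}
\int_0^1\Big(\frac45G(\theta)-\tau(\theta)\Big)\,d\theta\le\sum_k(x_k-x_{k-1})\Phi(g_k).
\end{equation}

\emph{Step 3: $x_k\le t_k$ for each $k$.} We argue by induction, starting from $x_0=t_0=0$. If $\Gamma_k<\infty$, let $l<k$ be the value of $k(\gamma)$ immediately to the right of $\Gamma_k$. Then $\Gamma(\theta)=\Gamma_k$ on $(\theta_l,\theta_k]$, and for $\gamma$ slightly larger than $\Gamma_k$,
\[
\int_{\theta_l}^{\theta_k}(\gamma-\tau(\theta))\,d\theta=\Sigma_k(\gamma)-\Sigma_l(\gamma)\le(t_k-t_l)\Phi(\gamma).
\]
Divide by $\Phi(\gamma)$ and let $\gamma\downarrow\Gamma_k$ to get $x_k-x_l\le t_k-t_l$. If $\Gamma_k=\infty$, the same argument works with $l=0$, $\Sigma_0=0$ and $\gamma\to\infty$.

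Since $\Phi(g_k)$ is decreasing in $k$, summation by parts now turns (\ref{almost}) into (\ref{goal}).
\end{proof}

The lower bound $9/8$ in \cite{MS2} comes from a function with two steps. A long geometric sequence of steps gives more.

\begin{theorem}\label{lower} $\mm\ge2/\sqrt3$.
\end{theorem}
\begin{proof}
Let $r=3+\sqrt3$ and $\alpha=1/(r-2)$. Take $t_j=r^j$ and $g_j=\alpha^j$ for $1\le j\le N$. Suppose $M:\bL\to\wt\bL$ has norm $c$ and $Mg=g$. Put $a_{ji}=\max_{k\ge j}|M_{ki}|$, so that $\sum_jw_ja_{ji}\le cw_i$. Since $\sum_i|M_{ji}|\le c$,
\[
\alpha^j=(Mg)_j\le c\alpha^{j+1}+\sum_{i\le j}(\alpha^i-\alpha^{j+1})a_{ji}.
\]
Divide by $\alpha^j$ and sum over $j$ to get
\[
N\le Nc\alpha+\sum_i\sum_{j\ge i}(\alpha^{i-j}-\alpha)a_{ji}.
\]
If $d=j-i\ge1$ then
\[
\alpha^{-d}-\alpha=(1-\alpha)(1+\alpha^{-1}+\dots+\alpha^{-d})\le(1-\alpha)(r-1)^d\le(1-\alpha)w_j/t_i.
\]
For the term $j=i$ we use $a_{ii}\le t_i^{-1}\sum_{j\le i}w_ja_{ji}$. So the inner sum is at most $(1-\alpha)cw_i/t_i$. As $w_i/t_i=1-1/r$ for $i\ge2$, we conclude that
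\[
1\le c\Big(1-\frac{1-\alpha}r+\frac1N\Big)=c\Big(\frac{\sqrt3}2+\frac1N\Big).
\]
Let $N\to\infty$.
\end{proof}

\section{Comparing Relative Calder\'on-Mityagin Pairs}

For arbitrary measures, we show that the derived couples detect exactly what happens to decreasing functions in the original couples. The first lemma transfers operators from the three basic couples to general ones.

\begin{lemma}\label{transfer}
Let $\bX$ be a couple over $\lambda$, and let $\bullet$ and $\diamond$ each denote one of the three operations. If $T:\bL^\bullet\to\bL^\diamond$ has norm at most $c$, then so has $T:\bX^\bullet\to\bX^\diamond$.
\end{lemma}
\begin{proof}
By Proposition \ref{known}(b), $K(t,(Tf)^\diamond;\bL)\le cK(t,f^\bullet;\bL)$. Calder\'on's theorem then gives $\|(Tf)^\diamond\|_{X_j}\le c\|f^\bullet\|_{X_j}$.
\end{proof}

The two sides of the next identity were shown to be equivalent, with constants $m$ and $n$, in \cite[Lemmas 3.4 and 3.8]{MS2}. We split a decreasing function into decreasing parts, in the spirit of the Lorentz--Shimogaki decomposition \cite{BS}. See \cite{CM} for earlier work on $K$-functionals restricted to decreasing functions.

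\begin{lemma}\label{K}
If $\bX$ is a couple over $\lambda$ then $K(t,f;\bX^\bullet)=K(t,f^\bullet;\bX)$.
\end{lemma}
\begin{proof}
We may suppose $f^\bullet\in L^1+L^\infty$. By Proposition \ref{known}(b), (c) and Lemma \ref{transfer}, there are contractions on $\bX^\bullet$ taking $f$ to $f^\bullet$ and $f^\bullet$ to $f$. So we may also suppose that $f$ is decreasing. By Proposition \ref{known}(d),
\[
K(t,f;\bX^o)\le K(t,f;\bX)\le K(t,f;\wt\bX).
\]
Now let $f=f_0+f_1$ with $f_j\in X_j^o$. For all $s>0$,
\[
K(s,f;\wt\bL)=K(s,f;\bL^o)\le K(s,f_0^o;\bL)+K(s,f_1^o;\bL)=K(s,f_0^o+f_1^o;\wt\bL).
\]
Hence $f=Tf_0^o+Tf_1^o$ for a contraction $T$ on $\wt\bL$, and $\|Tf_j^o\|_{\wt{X_j}}\le\|f_j^o\|_{\wt{X_j}}=\|f_j\|_{X_j^o}$. Taking the infimum over all decompositions gives $K(t,f;\wt\bX)\le K(t,f;\bX^o)$.
\end{proof}

Let $\bX$ and $\bY$ be couples over measures $\mu$ and $\nu$, which are now arbitrary. Define $C^\downarrow(\bX,\bY)$ in the same way as $C(\bX,\bY)$, but testing only decreasing $f$ and $g$. The operator itself is not required to preserve monotonicity.

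\begin{theorem}\label{main}
For all measures $\mu$ and $\nu$, and all couples $\bX$ over $\mu$ and $\bY$ over $\nu$, both $C(\wt\bX,\wt\bY)$ and $C(\bX^o,\bY^o)$ lie between $\mm^{-1}C^\downarrow(\bX,\bY)$ and $\mm\,C^\downarrow(\bX,\bY)$.
\end{theorem}
\begin{proof}
The contractions used at the start of the last proof show that $C(\wt\bX,\wt\bY)$ and $C(\bX^o,\bY^o)$ may be computed by testing only decreasing $f$ and $g$. For such functions, Lemma \ref{K} shows that the three conditions $K(\cdot,g;\bY^\bullet)\le K(\cdot,f;\bX^\bullet)$ coincide.

We use Lemma \ref{transfer} for the identity maps and for the operators of Theorem \ref{fix}. Suppose $Tf=g$. If $T:\bX\to\bY$ then $M_gT:\wt\bX\to\wt\bY$ and $TN_f:\bX^o\to\bY^o$. If $T:\wt\bX\to\wt\bY$ then $TM_f:\bX\to\bY$. If $T:\bX^o\to\bY^o$ then $N_gT:\bX\to\bY$. Each of these four operators takes $f$ to $g$ and has norm at most $\mm\|T\|$.
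\end{proof}

\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}
\item For all measures, $\wt\bX$ and $\wt\bY$ form a relative Calder\'on-Mityagin pair if and only if $\bX^o$ and $\bY^o$ do. Both pairs have this property if $\bX$ and $\bY$ have it.
\item For Lebesgue measure on the half line,
\[
\tfrac45\,C(\bX,\bY)\le\mm^{-1}C(\bX,\bY)\le C(\bX^\bullet,\bY^\bullet)\le\mm\,C(\bX,\bY)\le\tfrac54\,C(\bX,\bY).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from the theorem, since $C^\downarrow\le C$. On the half line $C^\downarrow=C$, because Calder\'on's theorem provides contractions taking $f$ to $f^*$ and $f^*$ to $f$. This gives (b).
\end{proof}

\begin{theorem}\label{opt}
In none of the four inequalities of Theorem {\rm\ref{main}} can $\mm$ be replaced by a smaller constant.
\end{theorem}
\begin{proof}
Fix a measure $\nu$ supported on $\{1,\dots,N\}$. For $r>1$, let $\mu$ be the measure with the same support for which $\mu\{1,\dots,j\}=r^j$. Given a couple $\bE=(E_0,E_1)$ of lattice norms on $\mathbb R^N$, define a couple $[\bE]$ over $\mu$ by the norms
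\[
\big\|\big(r^{-j/2}K(r^j,f;\bL_\mu)\big)_{j=1}^N\big\|_{E_0}\quad\text{and}\quad\big\|\big(r^{-j/2}K(r^j,f;\bL_\mu)\big)_{j=1}^N\big\|_{E_1}.
\]
Let $f(j)=r^{-j/2}\xi_j$. We have $K(r^j,f;\bL_\mu^o)\ge\int_{\{1,\dots,j\}}|f|\,d\mu$ and $\tilde f\le\sum_i|f(i)|\chi_{\{1,\dots,i\}}$. Together with Proposition \ref{known}(b) and (d), these give
\[
(1-1/r)|\xi_j|\le r^{-j/2}K(r^j,f^\bullet;\bL_\mu)\le\sum_ir^{-|i-j|/2}|\xi_i|.
\]
So $\xi\mapsto f$ is an isomorphism of $\bE$ onto each of the three couples $[\bE]^\bullet$, and its norm and that of its inverse tend to $1$ as $r\to\infty$. It takes decreasing vectors to decreasing functions. By Proposition \ref{known}(c) and the definitions of $m_\nu$ and $n_\nu$, we get the following limits as $r\to\infty$.
\[
\begin{array}{c|c|c|c}
\bX&\bY&C^\downarrow(\bX,\bY)&\text{derived pair}\\ \hline
{[\bL_\nu]}&\bL_\nu&1&C(\wt\bX,\wt\bY)\to m_\nu\\
\bL_\nu&{[\wt\bL_\nu]}&m_\nu&C(\wt\bX,\wt\bY)\to1\\
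\bL_\nu&{[\bL_\nu]}&1&C(\bX^o,\bY^o)\to n_\nu\\
{[\bL_\nu^o]}&\bL_\nu&n_\nu&C(\bX^o,\bY^o)\to1
\end{array}
\]
Finally, $m_\nu=n_\nu$ can be made arbitrarily close to $\mm$.
\end{proof}

\section{The Measures for Which the Correspondence Is Complete}

It remains to decide when decreasing functions suffice to test the Calder\'on-Mityagin property. An \emph{initial segment} is a set $J\subseteq\mathbb R$ such that $y\in J$ whenever $y<x\in J$.

\begin{definition}
A measure $\lambda$ is \emph{balanced}, with constant $D\ge1$, if for every measurable set $A$ with $0<\lambda(A)<\infty$ there is an initial segment $J$ such that
\[
D^{-1}\lambda(A)\le\lambda(J)\le D\lambda(A).
\]
\end{definition}

For a balanced measure, the following function takes the place of the decreasing rearrangement.

\begin{lemma}\label{flat}
Let $\lambda$ be balanced with constant $D$. For each $f\in L^1+L^\infty$ there are a decreasing $f^\flat$ and operators on $\bL$, of norm at most $D$, taking $f$ to $f^\flat$ and $f^\flat$ to $f$.
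\end{lemma}
\begin{proof}
The set $J_s=\{x:\Lambda(x)\le D\lambda_f(s)\}$ is the largest initial segment of measure at most $D\lambda_f(s)$. Hence $D^{-1}\lambda_f(s)\le\lambda(J_s)\le D\lambda_f(s)$, including when $\lambda_f(s)$ is $0$ or $\infty$. These sets decrease with $s$. So $f^\flat=\int_0^\infty\chi_{J_s}\,ds$ is decreasing, and $\lambda_{f^\flat}(s)=\lambda(J_s)$ for almost every $s$. By Proposition \ref{known}(a), the $K$-functionals of $f$ and $f^\flat$ differ by a factor of at most $D$. Apply Calder\'on's theorem.
\end{proof}

\begin{theorem}\label{bal}
Let $\bX$ and $\bY$ be couples over balanced measures with constants $D$ and $D'$. Then
\[
C(\bX,\bY)\le(DD')^2\,\mm\,C(\bX^\bullet,\bY^\bullet)\quad\text{and}\quad C(\bX^\bullet,\bY^\bullet)\le\mm\,C(\bX,\bY).
\]
\end{theorem}
\begin{proof}
If $K(\cdot,g;\bY)\le K(\cdot,f;\bX)$ then $K(\cdot,g^\flat;\bY)\le DD'K(\cdot,f^\flat;\bX)$, by Lemma \ref{flat}. Passing from $f$ to $f^\flat$, then to $g^\flat$, and then to $g$ shows that $C(\bX,\bY)\le(DD')^2C^\downarrow(\bX,\bY)$. Now use Theorem \ref{main}.
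\end{proof}

For the converse we need a couple of sequence spaces without the Calder\'on-Mityagin property. The one below is of a known type, and the obstruction is a special case of a theorem of Ovchinnikov \cite{O}. We include a direct proof. For $j=0,1$, let $E_j$ be defined by the norm
\[
\|\xi\|_{E_j}=\sup_{k\ge1}4^{jk}|\xi_{2k-1}|+\sum_{k\ge1}4^{jk}|\xi_{2k}|.
\]
Note that
\begin{equation}\label{Enorm}
\|\xi\|_\infty\le\|\xi\|_{E_j}\le\sum_{n\ge1}4^n|\xi_n|.
\end{equation}

\begin{lemma}\label{seq}
Let $\bE=(E_0,E_1)$, $x=\sum_k2^{-k}e_{2k-1}$ and $y=\sum_k2^{-k}e_{2k}$. Then $K(\cdot,y;\bE)\le4K(\cdot,x;\bE)$, but no operator on $\bE$ takes $x$ to $y$.
\end{lemma}
\begin{proof}
The first assertion holds because
\[
K(t,y;\bE)\le\sum_k\min(2^{-k},t2^k)\le4\sup_k\min(2^{-k},t2^k)\le4K(t,x;\bE).
\]
Suppose $T:\bE\to\bE$ and $Tx=y$. Let $S_{ik}=(Te_{2k-1})_{2i}$, and put $S_{ik}=0$ for $k\le0$. The matrices $(S_{ik})$ and $(4^{i-k}S_{ik})$ both have norm at most $\|T\|$ from $c_0$ to $\ell^1$. For any such matrix, the absolute values along a diagonal sum to at most its norm. To see this, apply the matrix to a finite sum $\sum_i\varepsilon_ie_{i+d}$, pair the result with $\sum_i\varepsilon_i\operatorname{sgn}(S_{i,i+d})e_i$, and average over all signs $\varepsilon_i$. Thus
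\[
\sum_i|S_{i,i+d}|\le\min(1,4^d)\|T\|,\qquad d\in\mathbb Z.
\]
The series for $x$ converges in $E_0$, so $1=2^iy_{2i}=\sum_d2^{-d}S_{i,i+d}$ for every $i$. Summing over $i$ gives $\infty\le\sum_d2^{-|d|}\|T\|$, a contradiction.
\end{proof}

We now embed $\bE$ along a lacunary sequence of scales that no decreasing function can reach. Modelling rearrangement invariant couples on sequence lattices is a technique familiar from \cite{Ka}.

\begin{theorem}\label{counter}
If $\lambda$ is not balanced, there is a couple $\bX$ over $\lambda$ such that
\begin{enumerate}
\item $\wt{X_0}=\wt{X_1}$ and $X_0^o=X_1^o$ with identical norms, so $\wt\bX$ and $\bX^o$ are exact Calder\'on-Mityagin couples;
\item $X_0\ne X_1$ as sets, and there are $f,g\in X_0+X_1$ with $K(\cdot,g;\bX)\le K(\cdot,f;\bX)$ such that no operator on $\bX$, of any norm, takes $f$ to $g$.
\end{enumerate}
\end{theorem}
\begin{proof}
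Let $\mathcal R$ be the set of positive finite measures of initial segments, and fix $t_0\in\mathcal R$. Write $\rho(s,t)=\min(s/t,t/s)^{1/2}$ and $\varepsilon_n=16^{-n}$. We claim that there are disjoint sets $A_n$, of measures $a_n\in(0,\infty)$, such that
\begin{equation}\label{lac}
\rho(a_n,t)\le\varepsilon_n\quad(t\in\mathcal R),\qquad\rho(a_n,a_i)\le\varepsilon_n\quad(i<n).
\end{equation}
Since $\lambda$ is not balanced, there is a sequence of sets $A$ along which $\sup_{t\in\mathcal R}\rho(\lambda(A),t)$ tends to zero. Taking $t=t_0$ shows that, along a subsequence, their measures tend monotonically to $0$ or to $\infty$. A further subsequence satisfies (\ref{lac}) with $\varepsilon_n/2$ in place of $\varepsilon_n$. Remove from each set all those of smaller measure. This removes at most half of its measure, and the claim follows.

Write $K(t,f)$ for $K(t,f;\bL)$ and define
\[
\|f\|_Z=\sup_{t\in\mathcal R}t^{-1/2}K(t,f),\qquad p(f)=\big(a_n^{-1/2}K(a_n,f)\big)_{n\ge1},
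\]
\[
\|f\|_{X_j}=\max\big(\|f\|_Z,\|p(f)\|_{E_j}\big),\qquad j=0,1.
\]
These norms have the Fatou property, dominate a multiple of $K(t_0,f)$, and are monotone with respect to the $K$-functional. They are also bounded on $L^1\cap L^\infty$, by (\ref{Enorm}) and (\ref{lac}), since there $t^{-1/2}K(t,f)$ is at most a multiple of $\rho(t,t_0)\|f\|_{L^1\cap L^\infty}$. Hence $X_0,X_1\in\Int_1\bL$.

To prove (a), let
\[
\alpha_n=\sup\{t\in\mathcal R\cup\{0\}:t<a_n\},\qquad\beta_n=\inf\{t\in\mathcal R:t>a_n\}.
\]
Here $\beta_n$ is finite, because $a_n\le\lambda(\mathbb R)$ and $a_n\notin\mathcal R$ force $a_n<\Lambda(x)$ for some $x$. By (\ref{lac}), $\alpha_n\le\varepsilon_n^2a_n$ and $\beta_n\ge\varepsilon_n^{-2}a_n$. If $f$ is decreasing, its level sets are initial segments, so $v=\lambda_f(s)$ never lies in $(\alpha_n,\beta_n)$. For such $v$,
\[
\min(a_n,v)\le\min(\alpha_n,v)+\frac{a_n}{\beta_n}\min(\beta_n,v).
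\]
Integrate in $s$ and use the continuity of $K(\cdot,f)$, with $K(0,f)=0$, to get
\[
K(a_n,f)\le K(\alpha_n,f)+\frac{a_n}{\beta_n}K(\beta_n,f)\le2\varepsilon_na_n^{1/2}\|f\|_Z.
\]
Now (\ref{Enorm}) gives $\|p(f)\|_{E_j}\le\frac23\|f\|_Z$. Thus $\|f\|_{X_0}=\|f\|_Z=\|f\|_{X_1}$ for every decreasing $f$, and so $\wt{X_0}=\wt{X_1}$ and $X_0^o=X_1^o$ with identical norms. A couple consisting of two copies of one space is an exact Calder\'on-Mityagin couple by the Hahn-Banach theorem.

To prove (b), define
\[
Q\xi=\sum_n\xi_na_n^{-1/2}\chi_{A_n},\qquad Pf=\Big(a_n^{-1/2}\int_{A_n}f\,d\lambda\Big)_{n\ge1}.
\]
Then $PQ$ is the identity. Since $|Pf|\le p(f)$, the map $P:\bX\to\bE$ has norm at most $1$. Also $t^{-1/2}K(t,Q\xi)\le\sum_i|\xi_i|\rho(a_i,t)$, so (\ref{lac}) yields
\[
\|Q\xi\|_Z\le\|\xi\|_\infty,\qquad p(Q\xi)_n\le|\xi_n|+n\varepsilon_n\|\xi\|_\infty.
\]
By (\ref{Enorm}), $Q:\bE\to\bX$ has norm at most $2$. If $\xi\in E_0\setminus E_1$ then $Q\xi\in X_0\setminus X_1$. Finally, take $x$ and $y$ from Lemma \ref{seq} and set $f=8Qx$ and $g=Qy$. Then
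\[
K(t,g;\bX)\le2K(t,y;\bE)\le8K(t,x;\bE)\le K(t,f;\bX).
\]
If an operator $T$ on $\bX$ took $f$ to $g$, then $8PTQ$ would take $x$ to $y$, which is impossible.
\end{proof}

\begin{theorem}\label{char}
For a measure $\lambda$ the following are equivalent.
\begin{enumerate}
\item $\lambda$ is balanced.
\item A couple $\bX$ over $\lambda$ is a Calder\'on-Mityagin couple if and only if $\wt\bX$ is.
\item A couple $\bX$ over $\lambda$ is a Calder\'on-Mityagin couple if and only if $\bX^o$ is.
\item If $X,Y\in\Int_1\bL$ and $\wt X=\wt Y$ as sets, then $X=Y$ as sets.
\item If $X,Y\in\Int_1\bL$ and $X^o=Y^o$ as sets, then $X=Y$ as sets.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\lambda$ is balanced then (b) and (c) follow from Theorem \ref{bal}. For $f\in L^1+L^\infty$, Lemma \ref{flat} shows that the conditions $f\in X$, $f^\flat\in\wt X$ and $f^\flat\in X^o$ are equivalent, which gives (d) and (e). If $\lambda$ is not balanced, the couple of Theorem \ref{counter} violates all four statements.
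\end{proof}

The condition is easy to check in concrete cases. It depends on the order of the line and not only on the measure space.

\begin{example}\leavevmode
\begin{enumerate}
\item Non-atomic measures and counting measure on $\mathbb N$ are balanced with $D=1$. So Corollary {\rm\ref{cor}(b)} holds for them as well.
\item If $(w_n)$ is a positive monotone sequence, then $\sum_nw_n\delta_n$ is balanced if and only if $\inf w_n>0$. In particular, both converses fail for the measure $\sum_n2^{-n}\delta_n$ of {\rm\cite[Example 4.4]{MS2}}.
\item If $\ell$ is Lebesgue measure on $(0,1)$, then $\ell+\delta_1$ is balanced and $\ell+\delta_0$ is not.
\end{enumerate}
\end{example}
\begin{proof}
In (a), every value of the measure is taken on an initial segment.

In (b), if $\inf w_n=0$ then the singletons violate the condition. Otherwise, given a non-empty finite set $A\subseteq\mathbb N$, let $n$ be least with $\Lambda(n)\ge\lambda(A)$. Then $\Lambda(n)\le\lambda(A)+w_n$. If the weights increase then $w_n\le\lambda(A)$, since $A$ contains a point not less than $n$. If they decrease then $w_n\le(w_1/\inf_kw_k)\lambda(A)$.

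In (c), both measures take every value in $(0,2]$. The positive values on initial segments form $(0,1]\cup\{2\}$ in the first case and $[1,2]$ in the second.
\end{proof}

\end{document}
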